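\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{A short proof of the classification of\\ distance-regular graphs without $4$-claws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang, Gavrilyuk and Koolen used a computer search to classify the $K_{1,4}$-free
distance-regular graphs with diameter at least $3$ and $c_2\geq 2$, up to three undecided
intersection arrays. We prove their theorem without the search, and we exclude the three arrays.
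\end{abstract}

\section{Introduction}

An induced subgraph $K_{1,t}$ of a graph is called a {\it $t$-claw}. Other terminology is
recalled in Section \ref{sect-prelim}.

The distance-regular graphs without $3$-claws were found by Kabanov and Makhnev \cite{KM}
and by Blokhuis and Brouwer \cite{BB}. Larger claws are tied to the smallest eigenvalue
$\theta_D$. By the {\it Delsarte bound} \cite[Proposition 4.4.6]{bcn}, a clique in a
distance-regular graph of valency $k$ has at most $1+k/|\theta_D|$ vertices. The graph is
{\it geometric}, in the sense of Godsil \cite{Godsil}, if its edges can be partitioned into
cliques attaining this bound. A geometric graph with $\theta_D=-3$ has no $4$-claws, and Bang
\cite{Bang} proved the converse for $k>\max\{3,\frac83(a_1+1)\}$. The geometric graphs with
$\theta_D=-3$ and $c_2\geq2$ were classified in \cite{Bang,BK,GM}. For later, computer-assisted
work on non-geometric graphs with $\theta_D\geq-3$, see \cite{KYLCM}.

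Bang, Gavrilyuk and Koolen \cite{BGK} removed the restriction on $k/(a_1+1)$. We prove the
following form of their theorem.

\begin{theorem}\label{main}
A distance-regular graph with diameter $D\geq3$, valency $k>3$ and $c_2\geq2$ has no
$4$-claws if and only if it is one of the following:
\begin{itemize}
\item[(1)] the Taylor graph with array $\{k,\frac{k-1}2,1;1,\frac{k-1}2,k\}$, where $k\in\{5,13,17\}$;
\item[(2)] the Klein graph, with array $\{7,4,1;1,2,7\}$;
\item[(3)] the Gosset graph;
\item[(4)] the halved $6$-cube or the halved $7$-cube;
\item[(5)] a Hamming graph $H(3,q)$, $q\geq3$;
\item[(6)] a Johnson graph $J(n,3)$, $n\geq6$.
\end{itemize}
\end{theorem}

This implies \cite[Theorem 1.1]{BGK}, which in addition allows putative graphs with the arrays
\begin{equation}\label{open}
\{44,24,1;1,12,44\},\qquad \{64,34,1;1,17,64\},\qquad \{104,54,1;1,27,104\}.
\end{equation}

The proof in \cite{BGK} establishes six valency bounds, the largest being $k\leq952$,
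enumerates the feasible arrays by computer, and then examines the output. It also relies on
\cite[Theorem 16]{KP}, which rests on another computer search, and on tabulated information
about strongly regular graphs. None of this is needed here, and no lemma of \cite{BGK} is
assumed. Besides standard theory, we use only the earlier classification results stated in
Theorem \ref{known}, all of which are also used in \cite{BGK}.

The plan is to show that $p:=b_1/(\theta_1+1)$ equals $1$ except in cases (1) and (2), because
the graphs with $p=1$ are known. Section \ref{sect-taylor} treats Taylor graphs by a rank
argument. Section \ref{sect-geo} gives a local condition that makes the graph geometric. When
the condition fails we have $b_1<5c_2$ and $b_2<2c_2$, and Section \ref{sect-rest} then takes
three steps: the diameter is $3$; the number $p$ is an integer, except for the Klein graph; and
$p\geq2$ is impossible. The last step contains the main new idea. The absence of $4$-claws
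determines the average fourth spectral moment of the local graphs, and for $p\geq2$ this
moment is incompatible with Terwilliger's bounds on local eigenvalues.

Several ingredients come from earlier work. The cliques in Lemma \ref{basic} and the inequality
$b_2\leq a_3+1$ appear in \cite{Bang,BGK}, and the division into cases by the multiplicity of
$\theta_1$ follows \cite{KP,BGK}. Section \ref{sect-geo} uses an odd-cycle count in the style of
Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} and the incidence matrix argument of \cite{Bang}.
The first count in Lemma \ref{fourth} is a case of Goodman's formula \cite{Goodman}.

\section{Definitions and preliminaries}\label{sect-prelim}

\subsection{Definitions and notation}

Our notation follows \cite{bcn}. Let $\Gamma$ be a distance-regular graph with $v$ vertices,
diameter $D\geq3$, valency $k\geq3$, intersection numbers $a_i,b_i,c_i,p^h_{ij}$ and adjacency
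matrix $\bA$. Its eigenvalues are $k=\theta_0>\dots>\theta_D$, with multiplicities $m_i$.
We write $\Gamma_i(x)$ for the set of the $k_i$ vertices at distance $i$ from $x$, and put
$x^\perp=\{x\}\cup\Gamma_1(x)$. The {\it local graph} at $x$ is the graph induced on
$\Gamma_1(x)$. Its complement, and also the adjacency matrix of the complement, is denoted by
$H_x$. For $x,u$ at distance $2$, the set $M(x,u)$ of common neighbours is a {\it $\mu$-graph}.
The {\it non-trivial} eigenvalues of a regular graph are those on the orthogonal complement of
the all-one vector $\mathbf 1$. A {\it Taylor graph} is one with array $\{k,c_2,1;1,c_2,k\}$.

Throughout, we abbreviate
\begin{gather*}
a=a_1+1,\qquad b=b_1,\qquad \mu=c_2,\qquad e=b-a=k-2a,\qquad f=2a-b=3a-k,\\
\theta=\theta_1,\qquad \sigma=-\theta_D,\qquad \alpha=\theta+1,\qquad \beta=\sigma-1,\qquad p=b/\alpha .
\end{gather*}
Thus $k=a+b=3e+2f$ and $b=2e+f$, and $H_x$ is regular of valency $b$.

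\subsection{Basic results}

\begin{prop}\label{std} (\cite[Theorems 1.5.5, 5.2.1, 4.4.3 and 4.4.4]{bcn})
Suppose that $\Gamma$ is not bipartite.
\begin{itemize}
\item[(1)] $\mu\leq b$, with equality only for Taylor graphs.
\item[(2)] If $\Gamma$ has an induced quadrangle, then $c_i-b_i\geq c_{i-1}-b_{i-1}+a+1$ for $1\leq i\leq D$.
\item[(3)] The non-trivial eigenvalues of $H_x$ lie in $[-b/\beta,\,p]$.
\item[(4)] $m_i\geq k$ for $1<i<D$. If $m_1<k$, then $p$ is an integer, or $\theta_1$ and
$\theta_D$ are conjugate quadratic irrationals.
\end{itemize}
\end{prop}

\begin{theorem}\label{known}
Suppose that $k>3$ and $\mu\geq2$.
\begin{itemize}
\item[(1)] (\cite[Theorem 4.4.11]{bcn}) If $p=1$, then $\Gamma$ is a Hamming, Doob, Johnson or
locally Petersen graph, a halved cube, or the Gosset graph.
\item[(2)] (\cite[Proposition 6]{KP}) If $k\leq 3a$ and $\Gamma$ has no induced quadrangle,
then $\Gamma$ is the icosahedron or is locally Petersen.
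\item[(3)] (\cite{Bang,BK,GM}) If $\Gamma$ is geometric with $\theta_D=-3$, then it is
$H(3,q)$ or $J(n,3)$.
\item[(4)] (\cite{HNS}) If $k=6$ and $a_1=1$, then $\Gamma$ is $H(3,3)$.
\end{itemize}
\end{theorem}

Doob graphs with $D\geq3$ and locally Petersen graphs have $4$-claws. Hamming graphs, Johnson
graphs and halved cubes have $D$-claws. So if $p=1$ and there are no $4$-claws, then $\Gamma$
is as in Theorem \ref{main} (3)--(6), and in particular $D=3$.

\subsection{Some structure theory for graphs without $4$-claws}

From now on $\Gamma$ has no $4$-claws, $k>3$ and $\mu\geq2$. A maximal coclique of a local
graph has at most three vertices, so $k\leq3a$. Hence $a_1\geq1$ and $\Gamma$ is not bipartite.
The icosahedron is the case $k=5$ of Theorem \ref{main} (1). By Theorem \ref{known} (2), we may
therefore assume in Sections \ref{sect-prelim}--\ref{sect-rest} that {\it $\Gamma$ has an
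induced quadrangle}. Interlacing then gives $\beta\geq1$.

A {\it wedge} is an ordered triple $(x;y,z)$ in which $y,z$ are distinct non-adjacent
neighbours of $x$. For a wedge, let $\nu\leq\mu-1$ be the number of common neighbours of
$x,y,z$, and put
\[
S(x;y,z)=\Gamma_1(x)\setminus(y^\perp\cup z^\perp),\qquad s=|S(x;y,z)|=e+\nu .
\]
Let $\nu^*$ be the largest value of $\nu$ and $s_*$ the smallest value of $s$. The symbol $\E$
denotes the average over all wedges of $\Gamma$.

Consider a $3$-claw with centre $x$ and leaves $y_1,y_2,y_3$. Let $\nu_{ij},s_{ij}$ refer to
$(x;y_i,y_j)$, and let $\nu_{123}$ count the common neighbours of all four vertices. The sets
$y_i^\perp$ cover $\Gamma_1(x)$, so inclusion and exclusion gives
\begin{equation}\label{claw}
\nu_{12}+\nu_{13}+\nu_{23}=f+\nu_{123},\qquad\text{and hence}\qquad b-\nu^*\leq s_{12}+s_{13}\leq b .
\end{equation}

\begin{lemma}\label{basic}
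\begin{itemize}
\item[(1)] Each $S(x;y,z)$ is a clique, and $s\leq k/\sigma$.
\item[(2)] No $\mu$-graph contains a $3$-coclique. If $M(x,u)$ is not a clique, then
$\Gamma_1(x)\cap\Gamma_3(u)$ is a clique.
\item[(3)] $b_2\leq s_*\leq b/2$, \ $b_2\leq e+\mu-2$, \ and \ $b_2\leq a_3+1$.
\item[(4)] $\nu^*\leq f\leq3\nu^*$ \ and \ $\mu-2\leq f\leq3\mu-4$.
\item[(5)] $b\leq k/3+k/\sigma$. In particular, $\sigma<6$ if $e\geq1$.
\end{itemize}
\end{lemma}
\pf (1) Two non-adjacent vertices of $S(x;y,z)$ would complete a $4$-claw. Apply the Delsarte
bound to $S(x;y,z)\cup\{x\}$.

(2) The non-empty subsets $M(x,u)$ and $\Gamma_1(x)\cap\Gamma_3(u)$ of $\Gamma_1(x)$ have no
edges between them.

(3) If $\nu\leq\mu-2$, then some $u\in M(y,z)$ is at distance $2$ from $x$, and
$\Gamma_1(x)\cap\Gamma_3(u)$ is a $b_2$-clique inside $S(x;y,z)$. A quadrangle provides such a
wedge, so $b_2\leq e+\mu-2$ and $b_2\leq a_3+1$. Thus $b_2\leq s$ also holds when $\nu=\mu-1$.
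In particular, every wedge extends to a $3$-claw, and Eq. (\ref{claw}) gives $2s_*\leq b$.

(4) Eq. (\ref{claw}) gives $\nu^*\leq f\leq3\nu^*$. Extending a wedge with $\nu\leq\mu-2$ gives
$f\leq3\mu-4$. Since $\nu_{123}\leq\nu_{ij}$, we also have
$\nu_{12}+\nu_{13}+\nu_{23}\leq3f/2$. Averaging over $3$-claws, we find
$f/2\geq\E(s\nu)/\E s\geq\E\nu$, where the last step uses $s=e+\nu$. The complement of a
$\mu$-graph is triangle-free, so Mantel's theorem gives $\E\nu\geq\mu/2-1$.

(5) By (1) and Eq. (\ref{claw}), $3k/\sigma\geq s_{12}+s_{13}+s_{23}\geq3e+f=3b-k$. \epf

\section{Taylor graphs without $4$-claws}\label{sect-taylor}

This section settles the Taylor graphs.

\begin{theorem}\label{taylor}
If $\Gamma$ is a Taylor graph, then $p=1$ or $\Gamma$ is as in Theorem \ref{main} (1).
\end{theorem}
\pf We use the following standard facts \cite[Section 1.5]{bcn}. The distance-$2$ graph
$\Gamma'$ is a Taylor graph with array $\{k,a_1,1;1,a_1,k\}$, and its local graphs are the
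graphs $H_x$. These are strongly regular with parameters $(k,b,s,b/2)$, where $s=b-1-a_1/2$.
Their non-trivial eigenvalues are $p$ and $-q$, where
\[
\sigma=2p+1,\qquad \theta=2q-1,\qquad k=\sigma\theta,\qquad b=2pq,\qquad s=pq+p-q .
\]
Lemma \ref{basic} (1) says that $s\leq\theta$, and this forces $p<3$.

If $p$ is irrational, then $H_x$ is a conference graph. So $k\equiv1\pmod 4$ is a non-square
and a sum of two squares, and $(k-5)/4=s\leq\sqrt k$. Hence $k\in\{5,13,17\}$. For these orders
the Paley graph is the only conference graph, and it determines $\Gamma$.

It remains to exclude $p=2$. In this case $b=4q$, $s=q+2$ and $q\geq3$, and $-q$ has
multiplicity $g=24-60/(q+2)$. We work in $\Gamma'$, which has no $5$-clique. The {\it link} of
an edge, that is, the graph on its common neighbours, is then triangle-free. It has $b$
vertices and valency $s$.

\begin{claim}\label{link}
Averaged over all paths of length $2$ in all links, the number of common neighbours that the
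two ends have in the link is $s-b/6$.
\end{claim}
\noindent{\em Proof of Claim \ref{link}: }
Let $x,y$ be distinct common neighbours of a triangle $Z$; they are not adjacent. Let $n_i$
count the common neighbours of $x,y$ having exactly $i$ neighbours in $Z$. Then $n_3=0$,
$n_0+n_1+n_2=a_1=2b-2s-2$ and $n_1+2n_2=3b/2$. A vertex is adjacent to exactly one member of
each antipodal pair other than its own. So the vertices counted by $n_0$ are the antipodes of
the common neighbours of $Z$ other than $x,y$, and $n_0=s-2$. Hence $n_2=3s-b/2$. This is the
sum of the numbers in question for the three paths $x,z,y$ $(z\in Z)$, each taken in the link
of $Z\setminus\{z\}$. \epf

Let $\xi$ run over the $b-1$ non-trivial eigenvalues of a link. Then
\[
\sum\xi=-s,\quad \sum\xi^2=bs-s^2,\quad \sum\xi^3=-s^3,\quad
\sum\xi^4=bs\bigl(s+(s-1)(s-\tfrac b6)\bigr)-s^4,
\]
the last on average over all links. For $\varphi(\xi)=(2-\xi)(3\xi+2q+8)$, substitution gives
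\[
\sum\varphi(\xi)=9q(q+6),\qquad\text{and on average}\qquad \sum\varphi(\xi)^2=3q(q+6)(q^2+6q+32).
\]
The matrix $2I-H_x+\frac{b-2}kJ$ has rank $g$, and each link is an induced subgraph of some
$H_x$. So at most $g$ of the $\xi$ differ from $2$. The Cauchy--Schwarz inequality yields
\[
24-\frac{60}{q+2}=g\geq\frac{27q(q+6)}{q^2+6q+32},
\]
that is, $(q-2)(q^2+30q-64)\leq0$. This is false for $q\geq3$. \epf

\section{Geometric distance-regular graphs without $4$-claws}\label{sect-geo}

In this section we show that $\Gamma$ is geometric when $\nu^*$ is small.

\begin{theorem}\label{geo}
If $b>5\nu^*$ or $s_*>2\nu^*$, then $\Gamma$ is $H(3,q)$ or $J(n,3)$.
\end{theorem}
\pf By Lemma \ref{basic} (3) and (4), either hypothesis implies $e>\nu^*$ and $b>4\nu^*$. We
work in the local graph at a vertex $x$, and put $P_y=\Gamma_1(x)\setminus y^\perp$ for
$y\in\Gamma_1(x)$. A vertex outside a maximal clique has at most $\nu^*$ neighbours in it.

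{\it Each $P_y$ is a union of two cliques.} Otherwise the triangle-free graph induced by $H_x$
on $P_y$ has a shortest odd cycle, of length $\ell\geq5$. In this graph every vertex has at most
two neighbours on the cycle, so the valencies along the cycle sum to at most $2b$. These
valencies are values of $s$. Hence $\ell s_*\leq2b$, and $\ell(b-\nu^*)\leq4b$ by
Eq. (\ref{claw}). Thus $b\leq5\nu^*$ and $s_*\leq2\nu^*$, a contradiction.

Call a maximal clique {\it big} if it has at least $b/2$ vertices. Distinct big cliques are
disjoint, since a common vertex would have at least $b-\nu^*-1>a_1$ neighbours in the local
graph. Each $P_y$ contains a clique of size at least $b/2$. So there is a big clique $L_1$, and
taking $y\in L_1$ we find a second one, $L_2$. Put $L_3=\Gamma_1(x)\setminus(L_1\cup L_2)$.

{\it $L_3$ is a clique.} Suppose that $w,w'\in L_3$ are distinct and non-adjacent. As
$|L_1|>2\nu^*$, some $y\in L_1$ is adjacent to neither. Partition $P_y$ into cliques $K\ni w$
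and $K'\ni w'$, say with $|K|\geq b/2$. Then $K$ lies in a big clique other than $L_2$, so
$L_2\cap P_y\subseteq K'$. This gives $w'$ more than $\nu^*$ neighbours in $L_2$, which is
impossible.

{\it $|L_3|>2\nu^*$.} If $s_*>2\nu^*$, note that $L_3$ contains $S(x;y,z)$ for non-adjacent
$y\in L_1$, $z\in L_2$. If $b>5\nu^*$, count the edges leaving $L_3$:
\[
|L_3|(a-|L_3|)\leq a(a-|L_1|)+a(a-|L_2|)=a(|L_3|-e).
\]
Hence $|L_3|^2\geq ae=(b^2-f^2)/4>(2\nu^*)^2$.

A vertex of $L_i$ has $a-|L_i|$ neighbours outside $L_i$. For $i=1,2$ this is at most
$f/2<|L_3|$, so $L_3$ is maximal too. A clique meeting exactly two of the $L_i$ therefore has at
most $2\nu^*$ vertices. A clique $K$ meeting all three satisfies
$2|K|\leq\sum_i(a-|L_i|)=f\leq3\nu^*$. So $L_1,L_2,L_3$ are the only maximal cliques of the
local graph with more than $2\nu^*$ vertices.

Define a {\it line} to be a maximal clique of $\Gamma$ with more than $2\nu^*+1$ vertices. Each
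vertex is on three lines and each edge is on one, so the vertex-line incidence matrix $Q$
satisfies $QQ^{\top}=\bA+3I$. If some line has at most three vertices, then $\nu^*=f=0$, $a=2$
and $k=6$, and Theorem \ref{known} (4) applies. Otherwise there are fewer lines than vertices,
so $\theta_D=-3$. The three lines on a vertex must then all attain the Delsarte bound, and
Theorem \ref{known} (3) applies. \epf

\section{The remaining distance-regular graphs without $4$-claws}\label{sect-rest}

Throughout this section, $\Gamma$ is not a Taylor graph, $b\leq5\nu^*$ and $s_*\leq2\nu^*$.
Proposition \ref{std} (1) and Lemma \ref{basic} give
\begin{equation}\label{standing}
1\leq\nu^*\leq\min\{f,\mu-1\},\qquad \mu<b\leq5\nu^*,\qquad b_2\leq\min\{2\mu-2,\,b/2\}.
\end{equation}

\begin{theorem}\label{rest}
Under these assumptions, $p=1$ or $\Gamma$ is the Klein graph.
\end{theorem}

\subsection{The diameter}

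\begin{lemma}\label{diam}
$D=3$.
\end{lemma}
\pf Suppose that $D\geq4$. Choose $x,u$ such that $M(x,u)$ is not a clique. Then
$B=\Gamma_1(x)\cap\Gamma_3(u)$ is a clique. For $w\in B$ put $C_w=\Gamma_1(w)\cap\Gamma_2(u)$.
The vertex $x\in C_w$ has at most $a-b_2$ neighbours in $C_w$, whereas $c_3>a-b_2+1$ by
Proposition \ref{std} (2). So $C_w$ is not a clique, and therefore
\begin{itemize}
\item[$(*)$] the vertices of $\Gamma_1(w)\setminus C_w$ with no neighbour in $C_w$ form a clique.
\end{itemize}
This clique contains $\Gamma_1(w)\cap\Gamma_4(u)$.

The sets $M(x,r)$ with $r\in\Gamma_2(x)\cap\Gamma_4(u)$ lie in $B$ and cover it. Suppose that
two of them, $M(x,r)$ and $M(x,r')$, are different. They meet because $b_2<2\mu$, so $r$ and
$r'$ are adjacent by $(*)$. A vertex of $M(x,r')\setminus M(x,r)$ is then at distance $2$ from
$r$ and is adjacent to all $\mu+1$ vertices of $M(x,r)\cup\{r'\}$, which is absurd. Hence
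$b_2=\mu$. Consequently $M(x',r)=\Gamma_1(x')\cap\Gamma_3(u)$ whenever $x'\in\Gamma_2(u)$ and
$r\in\Gamma_2(x')\cap\Gamma_4(u)$.

Suppose that $b_3\geq2$. Then there are adjacent $r,r'\in\Gamma_4(u)$ that are both adjacent to
all of $B$. Let $w\in B$, and let $z$ be a common neighbour of $w$ and $r$. If $z$ has a
neighbour $x'\in C_w$, then $z\in M(x',r)=M(x',r')$. If it has none, then $z\in r'^\perp$ by
$(*)$. So $w^\perp\cap r^\perp\subseteq r^\perp\cap r'^\perp$, with equality since both sets have
$a+1$ elements. For distinct $w,w'\in B$, the set $w^\perp\cap w'^\perp$ now contains
$r^\perp\cap r'^\perp$ and also $x$, which is one vertex too many. Thus $b_3=1<\mu$, and so $D=4$.

Proposition \ref{std} (2) gives $c_3\geq a+2>b/2$ and $c_4\geq2a+2$, so $a_4<a$. As $b_3=1$, an
edge in $\Gamma_4(u)$ would have all its $a_1$ common neighbours in $\Gamma_4(u)$. Hence $a_4=0$
and $k_4=b/c_3=1$, so $\Gamma$ is an antipodal double cover. On the vectors that change sign
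under the antipodal map, $\bA$ has trace $0$, and its eigenvalues $\theta_1,\theta_3$ are the
roots of $y^2-a_1y-k$. Since $a_1\neq0$, we get $m_1\neq m_3$, so these roots are integers
$a_1+j$ and $-j$. From $2a+2\leq k=j(a_1+j)\leq3a$ we obtain $j=2$. Then $\theta=b-1$, that is,
$p=1$, which we have seen implies $D=3$. \epf

Put $A=a-\mu+1$ and $N=a_3-b_2+1$, so that $k+1=A+\mu+b=b_2+c_3+N$. Lemma \ref{basic} (3), (4)
and Proposition \ref{std} (2) give
\begin{equation}\label{AN}
0\leq N\leq b-\mu,\qquad c_3\geq f+3,\qquad b\leq2A+\mu,\qquad\text{and so}\quad A\geq1 .
\end{equation}
By \cite[p.~130]{bcn}, the numbers $\alpha$, $\tau:=\theta_2+1$ and $-\beta$ are the eigenvalues of
\[
T=\begin{pmatrix}0&b&0\\1&A&b_2\\0&\mu&N\end{pmatrix}.
\]
The largest of them exceeds each diagonal entry, so $\alpha>N$. The characteristic equation
$(y^2-Ay-b)(y-N)=b_2\mu y$, the determinant and the trace yield, with $X:=\alpha-A-p$,
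\begin{equation}\label{char}
b_2\mu=X(\alpha-N)=\Bigl(\beta+A-\frac b\beta\Bigr)(\beta+N),\qquad
\tau=\frac{pN}\beta,\qquad X=(\beta-p)\Bigl(1+\frac N\beta\Bigr).
\end{equation}
In particular $X>0$, $p<\beta$ and $\tau\geq0$.

\subsection{Integrality of $p$}

\begin{lemma}\label{antip}
If $a_3=0$, then $p$ is an integer or $\Gamma$ is the Klein graph. If $a_3>0$, then $b_2\geq2$.
\end{lemma}
\pf Let $a_3=0$. Then $b_2=1$, and $\Gamma$ is an antipodal $r$-cover of $K_{k+1}$ with
$r=1+b/\mu\in\{3,4,5\}$. As usual, $\theta\sigma=k$, $\theta-\sigma=a_1-\mu$, $\alpha\beta=r\mu$
and $m_1=(r-1)(k+1)\sigma/(\theta+\sigma)$.

If $\theta$ is irrational, then $m_1=m_3$, so $\theta=\sigma$ and $a_1=\mu$. Now
$f=2-(r-3)\mu\geq1$ forces $r=3$. If $\mu\geq3$, then $\nu^*\geq2$ and
$e+\nu^*\geq\mu+1>\sqrt{3\mu+1}=k/\sigma$, contrary to Lemma \ref{basic} (1). So the array is
$\{7,4,1;1,2,7\}$, which determines the Klein graph \cite[p.~386]{bcn}.

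Let $\theta$, and hence $\sigma$, be an integer. By Proposition \ref{std} (4) we may assume
$m_1\geq k$, that is,
\begin{equation}\label{cover}
\theta\bigl(\theta-(r-2)\sigma\bigr)\leq r-1 .
\end{equation}
If $\sigma=2$, then $f=(r+3)\mu-4$, contrary to Lemma \ref{basic} (4). If $\sigma=3$, then
$f=3\mu-6$, so $\mu\geq3$ and $\theta=r\mu/2-1\geq r$. Then Eq. (\ref{cover}) gives
$r\mu\leq6r-10$, so $(r,\mu)$ is $(4,3)$ or $(5,4)$. In the first case $ka_1=75$ is odd, and in
the second $b=16>5(\mu-1)$.

Finally let $\sigma\geq4$. Lemma \ref{basic} (5) reads
$3(r-1)(\theta+1)(\sigma-1)\leq r\theta(\sigma+3)$. For $r=3$ it forces $\sigma=4$, and then
$p=2$. For $r\geq4$ it forces $\sigma=4$ and $\theta\geq27$, contrary to Eq. (\ref{cover}).

Now suppose that $a_3>0$ and $b_2=1$. For $w\in\Gamma_3(u)$ there are no edges between
$\Gamma_1(w)\cap\Gamma_2(u)$ and $\Gamma_1(w)\cap\Gamma_3(u)$. The first set has $c_3\geq a+\mu$
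vertices by Eq. (\ref{AN}), so it is not a clique. Hence the second is a clique, and being a
component of the local graph it has size $a$. So $c_3=b$, and $k/\mu=k_3\geq a+1$ gives $\mu=2$.
As $p^1_{23}=b/2$ is an integer and $a+2\leq b\leq5$, we get $b=4$ and $f\leq0$, contrary to
Eq. (\ref{standing}). \epf

\begin{lemma}\label{smallm}
If $a_3>0$ and $m_1<k$, then $p$ is an integer.
\end{lemma}
\pf Otherwise $\theta$ and $-\sigma$ are conjugate, $m_1=m_3$, and $\theta_2$ and $\sigma-\theta$
are integers. If $\theta_2\geq0$, then $\tr\bA=0$ gives $m_1(\sigma-\theta)\geq k>m_1$, so
$\beta\geq\alpha$. But $\alpha-\beta=A+N-\tau\geq A\geq1$. Hence $\tau=N=0$, $\alpha-\beta=A$ and
$\alpha\beta=b+b_2\mu$.

We check that $\sigma<6$. By Lemma \ref{basic} (5) we may assume $e\leq0$, so that
$k\leq2f<6\mu$. If some $\mu$-graph is a clique, the Delsarte bound gives $\sigma\leq k/\mu<6$.
Suppose that none is, and take an edge $ww'$ in $\Gamma_3(u)$. By Lemma \ref{basic} (2) and
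$b_2=a_3+1$, every neighbour of $w$ in $\Gamma_2(u)$ is adjacent to $w'$. This is impossible, as
$c_3=k+1-b_2>a$.

The traces of $\bA+I$ and $(\bA+I)^2$ give $m_1A=v-k-1$ and
$m_1(\alpha^2+\beta^2)=(k+1)(v-k-1)$. Hence $(k+1)A=\alpha^2+\beta^2$, which can be written in
the two forms
\[
k+1=A+2\beta+2\beta^2/A,\qquad 2(b_2-1)=(A-2)(1+b/\mu).
\]
Since $b_2\geq2$ and $b>\mu$, the second gives $b_2\geq A\geq3$. Since $b_2\sigma\leq k$, the
first then gives $A(A-2)<2\beta<10$, so $A\leq4$. If $A=3$, then $b/\mu=2b_2-3$ must equal $3$.
So $f=4-\mu$, and Eq. (\ref{standing}) gives $\nu^*=1$ and $3\mu\leq5$, which is false. If $A=4$,
then $\sigma>5$, and Lemma \ref{basic} (5) gives $7b<8a=8\mu+24$. This contradicts
$b=(b_2-2)\mu\geq2\mu$ and $b\geq2b_2\geq8$. \epf

\begin{lemma}\label{bigm}
If $a_3>0$ and $m_1\geq k$, then $p=1$.
\end{lemma}
\pf Put $\varepsilon=k_3/k=bb_2/(\mu c_3)$ and $\varepsilon_0=b_2/\mu<2$. The trace of
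$(\bA+I)(\bA+\sigma I)$ is $v(k+\sigma)$. As $m_1,m_2\geq k$ and $\tau\geq0$, this gives
$(k_2+k_3)(k+\sigma)\geq k\,\tr(T^2+\beta T)$, that is,
\begin{equation}\label{trace}
(b/\mu+\varepsilon)(k+\sigma)\geq A^2+N^2+2b+2b_2\mu+\beta(A+N).
\end{equation}
We eliminate $N$ by means of the inequality
\begin{equation}\label{eps}
\varepsilon(b_2+N+\beta)\leq\varepsilon_0(b_2+\beta)+N(N+\beta).
\end{equation}
To prove it, note that $N+c_3=k+1-b_2\geq b+2$, because $b_2\leq b/2<a$. If $N\leq2$, then
$\varepsilon\leq\varepsilon_0<2$ and Eq. (\ref{eps}) follows. If $N\geq3$, then
$(N+1)c_3\geq3b$ since $c_3\geq4$, so $\varepsilon<\frac23(N+1)<N$. Also
$(\varepsilon-\varepsilon_0)b=\varepsilon(b-c_3)\leq\varepsilon(N-2)$, so
$(\varepsilon-\varepsilon_0)b_2\leq\varepsilon(N-2)/2$. The left side of Eq. (\ref{eps}) is thus
at most $\varepsilon_0b_2+\frac32N\varepsilon+(\beta-1)\varepsilon\leq\varepsilon_0b_2+N(N+\beta)$.

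Since $k+\sigma=A+\beta+\mu+b=c_3+b_2+N+\beta$, Eqs. (\ref{trace}) and (\ref{eps}) combine to
\begin{equation}\label{key}
(A+\beta)(A\mu-b)-b(b-\mu)+b_2(2\mu^2-b-\beta-b_2)\leq0 .
\end{equation}

\noindent{\it Case 1: $\mu\geq4$ and $e\leq0$.}
With $d=b-\mu$ we have $A\geq d+1$, so $(A+\beta)(A\mu-b)\geq(d+2)d(\mu-1)\geq bd$. Moreover
$b\leq f<3\mu$, $2\leq b_2<\mu$ and $b_2\beta<k<6\mu$. So the last term of Eq. (\ref{key})
exceeds $2(2\mu^2-4\mu)-6\mu>0$, a contradiction.

\medskip
\noindent{\it Case 2: $\mu\geq4$ and $e\geq1$.}
Now $\beta<5$, so $2\mu^2-b-\beta\geq2\mu\geq b_2+2$. Hence Eq. (\ref{key}) remains true with
$b_2$ replaced by $2$:
\[
(A+\beta)(A\mu-b-2)+2A-b(b-\mu+2)+4\mu^2-4\leq0 .
\]
If $A\mu<b+2$, then $A\in\{1,2\}$ by Eq. (\ref{AN}), and the left side exceeds its value at
$\beta=5$, $b=2A+\mu$. That value is $4\mu^2-4\mu-34$ or $4\mu^2+\mu-66$, and is positive. So
$A\mu\geq b+2$, and we may replace $\beta$ by $1$:
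\begin{equation}\label{key2}
\mu A(A+1)+4\mu^2-6\leq b(A+b-\mu+3).
\end{equation}

Next we show that $3\nu^*\leq2f$. If $\sigma\geq3$, this is the inequality $e+\nu^*\leq k/3$. If
$\sigma<3$, then Eq. (\ref{char}) gives $(f/2+3-\mu)(N+2)>b_2\mu\geq2\mu$. As $N+2<4\mu$, we get
$f\geq2\mu-4$, which suffices unless $\mu=f=4$. In that event $7\leq N\leq b-4$, so $(k,b)$ is
$(23,14)$ or $(20,12)$. For the first pair $k_2=kb/\mu$ is not an integer. For the second, $A=5$
and $\varepsilon=3b_2/c_3<1$ (since $4b_2<N+2\leq10$ and $c_3\geq7$). Then the left side of
Eq. (\ref{trace}) is below $92$ and the right side is above $98$.

Thus $3b\leq10f$, or equivalently $b\leq\frac{20}{13}(A+\mu-1)$. Inserting this in
Eq. (\ref{key2}) gives
\[
(169\mu-660)A^2-(631\mu-280)A+(536\mu^2-240\mu-634)\leq0 .
\]
For $\mu\geq5$ this quadratic in $A$ has negative discriminant. Indeed, for $\mu=5$ it is
$185A^2-2875A+11566$, and for $\mu\geq6$ its outer coefficients are at least $59\mu$ and
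$478\mu^2$. So $\mu=4$, and Eq. (\ref{key2}) reads $4A(A+1)+58\leq b(A+b-1)$, where
$b\leq\min\{15,\frac{20}{13}(A+3)\}$. The solutions are $(A,b)=(5,12),(6,13),(7,15)$. The first
has $f=4$ and $\nu^*=3$, contrary to $3\nu^*\leq2f$. For the other two, $k_2$ is not an integer.

\medskip
\noindent{\it Case 3: $\mu\leq3$.}
Here $e\geq b_2+2-\mu\geq4-\mu$, $1\leq f\leq3\mu-4$ and $b=2e+f\leq5\min\{f,\mu-1\}$. Also
$\mu$ divides $kb$, and $ka_1$ is even. This leaves
\[
(\mu,a,b)=(2,3,5),\quad(3,4,6),\quad(3,5,7),\quad(3,5,6),\quad(3,7,9),
\]
each with $\nu^*=\mu-1$.

For the first three triples, $e+\nu^*\leq k/\sigma$ gives $\beta\leq\frac53,\frac32,2$
respectively. With $N\leq b-\mu$, Eq. (\ref{char}) then gives $b_2\mu<4$, $b_2\mu<0$ and
$b_2\mu\leq9$. So only the third can occur. There $p^1_{23}=7b_2/3$ is an integer, so equality
holds: $b_2=3$, $\beta=2$ and $N=4$. Then $\alpha=7$ and $p=1$.

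For $(3,5,6)$ we have $b_2=2$ and $7\leq c_3\leq10$, so $k_3=44/c_3$ is not an integer.

For $(3,7,9)$ we have $b_2\in\{2,3\}$, $8\leq c_3\leq15$ and $k_3=48b_2/c_3$, so $c_3=12$ or
$c_3\leq9$. As $b/\mu+\varepsilon<5=A$, Eq. (\ref{trace}) implies $8+51b_2/c_3\geq N^2+6b_2$,
where $N=17-b_2-c_3$. This fails for all these values. \epf

\subsection{Non-existence for $p\geq2$}

For a wedge $(x;y,z)$, let $\chi$ be the number of unordered non-adjacent pairs among the $\nu$
common neighbours of $x,y,z$.

\begin{lemma}\label{fourth}
With $s'=e-1+\frac34\mu$, we have $\E\chi=\mu^2/16-\E(s-s')^2$. On average over $x$,
\[
\tr H_x^3=kb\,\E s,\qquad \tr H_x^4=kb\,\E\bigl(2s^2-2bs+\tfrac12b(3b-a)+\chi\bigr).
\]
\end{lemma}
\pf Fix $y,z$. In the triangle-free complement of $M(y,z)$, the vertex $x$ has valency
$\rho_x=\mu-1-\nu$. An edge $ww'$ of this complement is counted by $\chi$ for exactly
$\mu-\rho_w-\rho_{w'}$ vertices $x$. Hence
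$\sum_x\chi=\sum_x\rho_x(\mu/2-\rho_x)=\sum_x\bigl(\mu^2/16-(s-s')^2\bigr)$.

Now fix $x$ and write $H=H_x$. An edge $yz$ of $H$ lies in $s$ triangles of $H$, which gives
$\tr H^3$. Let $S=S(x;y,z)$, and let $U$ be the set of common neighbours of $x,y,z$ in $\Gamma$.
Then $\phi:=H\mathbf 1_{\{y,z\}}-\mathbf 1=\mathbf 1_S-\mathbf 1_U$. The graph $H$ has no edges
inside $S$ and has $\chi$ edges inside $U$. As $H$ has no $4$-clique, a vertex $w\in S$ has
$b-s_{wy}-s_{wz}$ neighbours in $U$ in the graph $H$, where $s_{wy}=|S(x;w,y)|$. Computing
$\phi^\top H\phi$ in two ways gives
\[
(H^3)_{yy}+(H^3)_{zz}+2(H^3)_{yz}-4b^2+kb=2\chi-2\sum_{w\in S}(b-s_{wy}-s_{wz}).
\]
Average this over the $kb$ ordered edges $yz$ of $H$, and then over $x$. The diagonal entries
each average to $b\,\E s$. The entry $(H^3)_{yz}$ averages to $\tr H^4/(kb)$, and the sum over
$S$ averages to $\E(bs-2s^2)$. The formula follows. \epf

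\begin{prop}\label{ptwo}
If $p$ is an integer, then $p=1$.
\end{prop}
\pf Suppose that $p\geq2$. Then $\alpha$ and $X$ are positive integers, so
\begin{equation}\label{mu}
\mu=a+1-\alpha+p+X\geq a-b/p+p+2\geq f/2+4 .
\end{equation}

\noindent{\it Step 1: $\sigma\geq4$.}
Otherwise $p=2<\beta<3$, so $\theta_2$ and $-\sigma$ are conjugate and $m_2=m_3$. Then $N>0$,
so $b_2\geq2$ and $b_2\mu\geq10$. The integer $\sigma-\theta_2$ is positive because $\tr\bA=0$,
so $\theta_2<3$ and $X=(\beta-2)(1+\tau/2)<3$. Eq. (\ref{char}) now gives $\alpha\geq6$, so
$k>\frac32b\geq18$.

For the standard sequence $(u_j)$ of $\theta_i=y-1$, Biggs' formula \cite[Theorem 4.1.4]{bcn}
and summation by parts give $(k-\theta_i)v/m_i=\sum_jk_jb_j(u_j-u_{j+1})^2$. The differences
$u_j-u_{j+1}$ form an eigenvector of $T$ for $y$, with first entry $1-\theta_i/k$. Therefore
\[
\frac{vkb}{m_i}=(k-\theta_i)\Bigl(b+y^2+\frac{b_2\mu\,y^2}{(y-N)^2}\Bigr).
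\]
Since $\tau/(N-\tau)=2/(\beta-2)>2$, the equality $m_2=m_3$ implies
$(k-3)(b+4b_2\mu)<(k+4)(b+9+b_2\mu)$. Hence $10(3k-16)<7b+9k+36<14k+36$, contrary to $k>18$.

\medskip
\noindent{\it Step 2: no $\mu$-graph is a clique.}
Otherwise the Delsarte bound and Lemma \ref{basic} (1) give $\mu\leq k/4$ and $e+\mu-1\leq k/4$.
But $\mu+3(e+\mu-1)>3e+2f=k$ by Eq. (\ref{mu}).

\medskip
\noindent{\it Step 3: $\mu\leq b/2$.}
Suppose that $\mu>b/2$. Then $a_3>0$, as $\Gamma$ is not a Taylor graph. From
$X<\alpha\leq b/2<\mu$ and Eq. (\ref{char}) we get $b_2<\alpha-N$, so $a_3<b/2<\mu$.

Let $w,w'\in\Gamma_3(u)$. If they were at distance $2$, then Step 2 and Lemma \ref{basic} (2)
would put $M(w,w')$ inside $\Gamma_3(u)$, contrary to $a_3<\mu$. They are not at distance $3$
either. Indeed, as $c_3>k/2$, some neighbour $x$ of $u$ is at distance $2$ from both, and the
$\mu$-subsets $M(x,w)$ and $M(x,w')$ of the $b$-set $\Gamma_1(x)\cap\Gamma_2(u)$ must meet. So
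$\Gamma_3(u)$ is a clique. Counting the edges between $\Gamma_1(w)\cap\Gamma_2(u)$ and
$\Gamma_1(w)\cap\Gamma_3(u)$ gives $c_3(b_2-1)=a_3(a-a_3)$, that is, $Nc_3=ba_3$.

Put $g=p^1_{23}=bb_2/\mu\leq2b_2-1$ and $\ell=p^1_{33}\geq1$. Then $g+\ell=k_3=N+b_2$ and
$\ell/g=a_3/c_3=N/b$. The distance-$3$ matrix satisfies $\bA_3^2=k_3I+\ell\bA$. On the
$\theta$-eigenspace it acts as $-\eta$, where
$\eta=(\alpha^2-A\alpha-b)/\mu=b_2/(1-N/\alpha)$. Since $N/\alpha=p\ell/g\geq2\ell/g$, we obtain
\[
\eta>b_2\Bigl(1+\frac{2\ell}g\Bigr)>\frac{g+1}2+\ell,\qquad
\eta^2=g+\ell\alpha=g+\frac{gN}p\leq g+\frac g2\Bigl(\frac{g-1}2+\ell\Bigr).
\]
These inequalities are incompatible for $\ell\geq1$.

\medskip
\noindent{\it Step 4: the fourth moment.}
By Step 3 and Eq. (\ref{mu}), $e\geq b/2-b/p+p+2$. By Lemma \ref{basic} (5) and Step 1, we have
$\sigma<6$, so that $p\leq4$, and $k\geq12b/7$, so that $e\leq2b/7$. It follows that
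$b\geq\frac72(p+2)\geq\frac92p$ and that $h:=e-2p\geq0$.

By Proposition \ref{std} (3), the non-trivial eigenvalues $\xi$ of $H_x$ lie in $[-b/3,p]$. So
for every real $c$,
\[
\sum_\xi(p-\xi)(\xi+b/3)(\xi-c)^2\geq0 .
\]
Here $\sum\xi^j=\tr H_x^j-b^j$, with $\tr H_x=0$ and $\tr H_x^2=kb$. Average over $x$, insert
Lemma \ref{fourth}, divide by $kb$ and complete the square in $s$. With $s_c=(5b+3p+6c)/12$, the
result is
\begin{equation}\label{moment}
2\,\E(s-s_c)^2+\E\chi\leq\frac{b^2}{72}-\frac{pb}4+\frac{p^2}8+\frac{(b-9p)c+(2p+1)c^2}6
-h\Bigl(\frac b2-\frac{2(b-c)^2}{3k}\Bigr).
\end{equation}
The left side is non-negative. Since $2(s-s_c)^2-(s-s')^2\geq-2(s_c-s')^2$, Lemma \ref{fourth}
also gives
\begin{equation}\label{lower}
2\,\E(s-s_c)^2+\E\chi\geq\mu^2/16-2(s_c-s')^2 .
\end{equation}

First take $c=0$. The last bracket in Eq. (\ref{moment}) is at least $b/9$, so
$e\leq\frac b8-\frac p4+\frac{9p^2}{8b}\leq\frac b8$. For $p\geq3$ we have $e>b/6$. Hence $p=2$,
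$b\geq8e\geq32$ and $k\geq15b/8$.

Now take $c=-b/24$, and put $t=(e-\frac32)/b>0$. Because $k\geq15b/8$, the last bracket is again
at least $b/9$. So the right side of Eq. (\ref{moment}) is at most
\[
\frac{29b^2}{3456}-\frac{3b}8+\frac12-\frac{b(e-4)}9<\Bigl(0.0084-\frac t9\Bigr)b^2 .
\]
In particular $t<0.0756$. By Eq. (\ref{mu}) and Step 3, $\frac12-t\leq\mu/b\leq\frac12$. Hence
$(s_c-s')/b=\frac{19}{48}-t-\frac{3\mu}{4b}$ lies between $\frac1{48}-t$ and $\frac1{48}$, and so
$|s_c-s'|<0.055\,b$. By Eq. (\ref{lower}), the left side of Eq. (\ref{moment}) is at least
\[
\Bigl(\frac1{64}-\frac t{16}-2\cdot0.055^2\Bigr)b^2>\Bigl(0.009-\frac t9\Bigr)b^2,
\]
a contradiction. \epf

\noindent{\em Proof of Theorem \ref{rest}: }
By Lemma \ref{diam}, $D=3$. If $\Gamma$ is not the Klein graph, then $p$ is an integer by Lemmas
\ref{antip}--\ref{bigm}, and $p=1$ by Proposition \ref{ptwo}. \epf

\begin{remark}
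The arrays in Eq. (\ref{open}) have $p=2$, $\sigma=4$, $h=0$ and $\mu=b/2$, and $c=0$ already
excludes them. For $b=24$ and $b=34$, the right side of Eq. (\ref{moment}) is negative. For
$b=54$ it equals $14$, while the bound in Eq. (\ref{lower}) exceeds $45$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Let $\Gamma$ have no $4$-claws. If it has no induced quadrangle, then it is the icosahedron.
Otherwise one of Theorems \ref{taylor}, \ref{geo} and \ref{rest} applies, so $\Gamma$ is in the
list or $p=1$. In the latter case it is in the list by Theorem \ref{known} (1).

Conversely, the local graphs of the listed graphs are the Paley graphs of orders $5$, $13$ and
$17$, the heptagon, the Schl\"afli graph, the triangular graphs $T(6)$ and $T(7)$, three
disjoint cliques, and the $3\times(n-3)$ grids. None of them contains a $4$-coclique. \epf

\begin{thebibliography}{99}

\bibitem{AES}
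B.~Andr\'asfai, P.~Erd\H{o}s, V.T.~S\'os, On the connection between chromatic number, maximal
clique and minimal degree of a graph, Discrete Math. 8 (1974), 205--218.

\bibitem{Bang}
S.~Bang, Geometric distance-regular graphs without $4$-claws, Linear Algebra Appl. 438 (2013), 37--46.

\bibitem{BGK}
S.~Bang, A.L.~Gavrilyuk, J.H.~Koolen, Distance-regular graphs without $4$-claws,
European J. Combin. 80 (2019), 120--142; arXiv:1706.06036.

\bibitem{BK}
S.~Bang, J.H.~Koolen, On geometric distance-regular graphs with diameter three,
European J. Combin. 36 (2014), 331--341.

\bibitem{BB}
A.~Blokhuis, A.E.~Brouwer, Determination of the distance-regular graphs without $3$-claws,
Discrete Math. 163 (1997), 225--227.

\bibitem{bcn}
A.E.~Brouwer, A.M.~Cohen, A.~Neumaier, Distance-Regular Graphs, Springer-Verlag, Berlin, 1989.

\bibitem{GM}
A.L.~Gavrilyuk, A.A.~Makhnev, Distance-regular graph with the intersection array
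$\{45,30,7;1,2,27\}$ does not exist, Discrete Math. Appl. 23 (2013), 225--244.

\bibitem{Godsil}
C.D.~Godsil, Geometric distance-regular covers, New Zealand J. Math. 22 (1993), 31--38.

\bibitem{Goodman}
A.W.~Goodman, On sets of acquaintances and strangers at any party,
Amer. Math. Monthly 66 (1959), 778--783.

\bibitem{HNS}
A.~Hiraki, K.~Nomura, H.~Suzuki, Distance-regular graphs of valency $6$ and $a_1=1$,
J. Algebraic Combin. 11 (2000), 101--134.

\bibitem{KM}
V.V.~Kabanov, A.A.~Makhnev, On separated graphs with certain regularity conditions,
Mat. Sb. 187:10 (1996), 73--86.

\bibitem{KP}
J.H.~Koolen, J.~Park, Distance-regular graphs with $a_1$ or $c_2$ at least half the valency,
J. Combin. Theory Ser. A 119 (2012), 546--555.

\bibitem{KYLCM}
J.H.~Koolen, K.~Yu, X.~Liang, H.~Choi, G.~Markowsky, Non-geometric distance-regular graphs of
diameter at least $3$ with smallest eigenvalue at least $-3$, arXiv:2311.09001.

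\end{thebibliography}
\end{document}
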